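# Crack interlocking doubles the fracture energy of weakly heterogeneous composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that homogenization and quasistatic crack growth do not commute when the crack faces cannot interpenetrate, even if the elastic moduli are constant and the toughness is arbitrarily close to a constant. A specimen that is opened and then sheared dissipates at least almost twice the energy predicted by the homogenized model. In the plane this happens for every analytic periodic toughness of small oscillation that has no straight geodesic in the direction of the crack. Examples exist in every dimension.

## 1. Introduction

This paper concerns the energy needed to break a finely heterogeneous brittle body, in the variational form of Griffith's theory [FM]. In this theory the crack can only grow, the body minimizes at each time its elastic energy plus the cost of new crack, and the energy is supplied by the work of the load.

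For antiplane shear, Giacomini and Ponsiglione [GP] proved that the composite can be replaced by an effective material, provided the moduli and the toughness stay between two positive constants. As the size $\varepsilon$ of the heterogeneities vanishes, the evolutions and their energies converge to those of the material given by static homogenization. Its toughness is the cost of the cheapest cut through the microstructure, so it never exceeds that of the toughest constituent. The static part of this theory was extended to linearized elasticity in [FPS]. Barchiesi [B] showed that the conclusion of [GP] fails for inclusions whose stiffness vanishes with $\varepsilon$. With bounded contrast, toughening has been found numerically by giving up global minimality [HHBB].

In linearized elasticity the model must also prevent interpenetration, through the contact condition $[u]\cdot\nu\ge0$ on the crack. Static problems with this condition are studied in [Sc, CCF, ADF]. To our knowledge it was not known whether homogenization and evolution still commute under it. We show that they do not, and that the error does not become small with the contrast.

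The idea we use is the one of [B]. Minimality at one load determines the microscopic shape of the crack, and irreversibility imposes this shape on later loads, for which it is no longer optimal. As in [B], lengths are estimated by counting the fibers of a bundle that the crack must cut. In [B] the optimal shape changes with the *size* of the opening, which requires degenerate moduli. Here it changes with the *direction* of the opening, and no elastic contrast is needed.

The mechanism is the following. We pull a layer of unit cross section, with toughness close to $1$, until it breaks. The crack follows the cheapest cut. It is flat at the macroscopic scale and slightly wavy at the scale $\varepsilon$. We then shear the layer, keeping the opening fixed. A flat crack would slide at no cost, but the wavy faces lock. However small their slope is, a large enough shear forces the body to cut its whole cross section a second time. The total area of the crack is then almost $2$, or more. The locking of rough faces is well known in mechanics [EH]. What we prove is that a globally minimizing evolution, with no restriction on the crack path, creates such faces by itself and cannot avoid paying twice.

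Two difficulties are absent from [B]. First, we work in continuous time, so we must exclude partial cracks before the failure. Second, the displacement is a vector with no a priori bound, and loose wedges could help the faces to slide. We overcome both by averaging over the direction of the fibers.

## 2. Setting of the problem and presentation of the results

Let $d\ge2$, $x=(x',x_d)$, $\mathbb T:=\mathbb R^{d-1}/\mathbb Z^{d-1}$ and $\mathcal H:=\mathcal H^{d-1}$. The specimen is the laterally periodic layer $\Omega:=\mathbb T\times(0,L)$. A *crack* is a countably rectifiable Borel subset of $\overline\Omega$ with finite measure $\mathcal H$, and $\nu$ is its normal. Inclusions between cracks hold up to $\mathcal H$-null sets.

For the space $GSBD^2$, the strain $e(u)$, the jump set $J_u$ and the jump $[u]$ we refer to [DM]. Given $\zeta\in\mathbb R^d$, let $\mathcal U(\zeta)$ be the set of fields on $\mathbb T\times\mathbb R$ that are locally in $GSBD^2$, vanish for $x_d<0$ and equal $\zeta$ for $x_d>L$. The admissible displacements are
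$$\mathcal A(\zeta):=\{u\in\mathcal U(\zeta):\ [u]\cdot\nu\ge0\ \ \mathcal H\text{-a.e. on }J_u\}.$$

Fix a constant, symmetric, positive definite elasticity tensor $\mathbb C$. Let $\kappa(y,\nu)\in[1,2]$ be a toughness that is $\mathbb Z^d$-periodic in $y$. For $\varepsilon^{-1}\in\mathbb N$ we set
$$W(u):=\frac12\int_\Omega\mathbb Ce(u)\cdot e(u)\,dx,\qquad D_\varepsilon(\Gamma):=\int_\Gamma\kappa(x/\varepsilon,\nu)\,d\mathcal H .$$
Let $w_\zeta\in\mathcal A(\zeta)$ be the field equal to $\zeta x_d/L$ in $\Omega$, and let $W_0(\zeta):=W(w_\zeta)$.

**The load.** Let $h>0$ be given by $W_0(he_d)=3$. For $S>0$, let $\zeta:[0,3]\to\mathbb R^d$ be the piecewise affine interpolation of
$$\zeta(0)=0,\qquad\zeta(1)=he_d,\qquad\zeta(2)=he_d+Se_1,\qquad\zeta(3)=he_d-Se_1 .$$
We write $w(t):=w_{\zeta(t)}$. Given $\eta\in[0,1]$, a map $t\mapsto(u(t),\Gamma(t))$ is an *$\eta$-evolution* if the following conditions hold for every $t$.

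- **(E1)** $u(t)\in\mathcal A(\zeta(t))$, $J_{u(t)}\subset\Gamma(t)$, and $\Gamma(s)\subset\Gamma(t)$ for $s<t$.
- **(E2)** $W(u(t))\le W(v)+D_\varepsilon(J_v\setminus\Gamma(t))+\eta$ for every $v\in\mathcal A(\zeta(t))$.
- **(E3)** $E(t):=W(u(t))+D_\varepsilon(\Gamma(t))\le P(t)+\eta$, where the work
$$P(t):=\int_0^t\!\!\int_\Omega\mathbb Ce(u(s))\cdot e(\dot w(s))\,dx\,ds$$
is assumed to be well defined.

Every quasistatic evolution that starts from the sound state is a $0$-evolution.

For $\eta>0$, $\eta$-evolutions are produced by the usual incremental scheme. Let $t_i:=3i/n$, $u_0:=0$ and $\Gamma_0:=\emptyset$. Choose $u_i\in\mathcal A(\zeta(t_i))$ minimizing $W(v)+D_\varepsilon(J_v\setminus\Gamma_{i-1})$ up to $\eta/(2n)$, and set $\Gamma_i:=\Gamma_{i-1}\cup J_{u_i}$. On $[t_i,t_{i+1})$ put $u(t):=u_i+w(t)-w(t_i)$ and $\Gamma(t):=\Gamma_i$. Between the nodes $E-P$ is constant, and at each node it increases by at most $\eta/(2n)$. This gives (E3). Condition (E2) holds at the nodes with error $\eta/(2n)$, and between them with a further error $O(1/n)$. So it suffices to take $n$ large, and no existence theorem is needed.

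**The materials.** We consider three types, each with a number $\varphi$ that is the cost of the cheapest cut.

**(A) Weak interfaces, $d\ge2$.** Let $\Lambda\in(1,2]$ and $\alpha\in(0,1)$ satisfy $\varphi:=\sqrt{1+\alpha^2}<\Lambda$. We set $\kappa:=1$ on
$$\Sigma:=\{y:\ y_d-\alpha\operatorname{dist}(y_1,\mathbb Z)\in\mathbb Z\},$$
and $\kappa:=\Lambda$ elsewhere.

**(B) Smooth composites, $d=2$.** Here $\kappa=\kappa(y)$ is real analytic, $|\nabla\kappa|\le1$, and $\partial_2\kappa$ does not vanish identically on any horizontal line. The last condition says that no horizontal line is a geodesic of the metric $\kappa\,|dy|$. We let $\varphi$ be the least cost $\int_\gamma\kappa\,d\mathcal H^1$ of a curve $\gamma$ joining some point $y$ to $y+e_1$. Note that $\varphi<2$.

**(H) Homogeneous materials.** Here $\kappa=\psi(\nu)$ is a norm and $\varphi:=\psi(e_d)$. We assume that there is $z\in\mathbb R^d$ with $|z\cdot\nu|\le\psi(\nu)$ for all unit vectors $\nu$, with equality exactly when $\nu=\pm e_d$. Every strictly convex norm has this property.

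For (A) and (B), let $\psi$ be the homogenized toughness, that is, the density of the $\Gamma$-limit of the weighted perimeters $\int_{\partial^*A}\kappa(x/\varepsilon)\,d\mathcal H$ (see [AB, GP]). It is of type (H), with the same $\varphi$, for the following reasons.

In case (A), one sheet of $\Sigma$ gives $\psi(e_d)\le\varphi$. Let $\chi\ge0$ be a nonzero smooth periodic function supported in $(\alpha/2,1)+\mathbb Z$, and let $b$ be a small horizontal vector. The field $\varphi e_d+\chi(y_d)b$ is divergence free, and its flux density through any surface is at most $\kappa$. Hence $\psi(\nu)\ge\varphi|\nu_d|+c|\nu'|$ for some $c>0$.

In case (B), $\psi$ is the stable norm of the metric, rotated by a right angle. It is strictly convex [Ba]. By Hedlund's theorem [He],
$$\text{every curve from a point }y\text{ to }y+ne_1,\ n\in\mathbb N,\text{ costs at least }n\varphi,\tag{2.1}$$
and so $\psi(e_2)=\varphi$.

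For all three types, a periodic graph of cost $\varphi$ exists. This is clear for (A) and (H). For (B), a curve attaining $\varphi$ is a closed geodesic of the torus. Its Euclidean length is at most $2$, its curvature is at most $1$, and it has a horizontal tangent somewhere. Its tangent therefore stays within one radian of the horizontal, so it is a graph.

The field equal to $0$ below a graph and to $the_d$ above it is admissible. So is the field equal to $0$ below a horizontal plane and to $\zeta(t)$ above it. Testing (E2) with these fields and with $w(t)$, we obtain
$$W(u(t))\le\min\{3t^2,\varphi\}+\eta\ \text{ on }[0,1],\qquad W(u(t))\le3\ \text{ on }[0,3].\tag{2.2}$$

**The fibers.** For $s\in\mathbb T$ and a slope $a\in\mathbb R^{d-1}$, let $\xi_a:=(a,1)$ and $\ell(s,a):=\{(s+ar,r):0\le r\le L\}$. By the area formula, every crack satisfies
$$\int_{\mathbb T}\#(\Gamma\cap\ell(s,a))\,ds=\int_\Gamma|\nu\cdot\xi_a|\,d\mathcal H.\tag{2.3}$$
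By the slicing theorems [DM, Theorems 8.1 and 9.1], if $u\in\mathcal U(\zeta)$, then for every $a$ and a.e. $s$
$$\zeta\cdot\xi_a=\int_0^Le(u)(s+ar,r)\,\xi_a\cdot\xi_a\,dr+\sum_{x\in J_u\cap\ell(s,a)}[u](x)\cdot\xi_a,\tag{2.4}$$
where $\nu$ is oriented so that $\nu\cdot\xi_a>0$. In particular, for $u\in\mathcal U(he_d)$ and $|a|\le1$,
$$|\{s:\ \ell(s,a)\cap J_u=\emptyset\}|\le\frac2h\int_\Omega|e(u)|\,dx\le C\sqrt{W(u)}.\tag{2.5}$$

We also need an elementary fact. If $I\subset B_3\subset\mathbb R^{d-1}$ and $|I|\ge\beta>0$, then every polynomial $p$ of degree at most two satisfies
$$\max_{\overline B_3}|p|^2\le C_\beta\int_Ip^2\,da.\tag{2.6}$$
This follows by compactness, since the zero set of a nonzero polynomial is negligible.

For $|a_0|\le2$, set
$$N_{a_0}(\Gamma):=\int_\Gamma\max\{|\nu\cdot\xi_{a_0}|,\tfrac12\}\,d\mathcal H .$$
We always have $N_0\le D_\varepsilon$. In case (A) we have $\varphi N_0\le D_\varepsilon$. For a norm of type (H) we can write $z=\varphi\xi_{a_0}$ with $|a_0|\le2$, and then $\varphi N_{a_0}(\Gamma)\le\int_\Gamma\psi(\nu)\,d\mathcal H$.

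The first lemma says that in a thick layer a partial crack releases little energy.

**Lemma 1.** *There is $L_0=L_0(d,\mathbb C)\ge2$ with the following property. If $L\ge L_0$, $u\in\mathcal U(\zeta)$, $|a_0|\le2$, $q\in(0,1]$ and $N_{a_0}(J_u)\le1-q$, then*
$$W(u)\ge\frac{16q}{1+15q}\,W_0(\zeta).$$

*Proof.* *We build a stress carried by the uncut fibers. After averaging over the slopes, its distance from the uniform stress is bounded independently of $L$.* The computation is of the kind used in velocity averaging [GLPS].

Let $U_a$ be the set of $s\in\mathbb T$ such that $\ell(s,a)$ misses $J_u$. For $|b|\le1/2$ we have
$$|\nu\cdot\xi_{a_0+b}|+|\nu\cdot\xi_{a_0-b}|=2\max\{|\nu\cdot\xi_{a_0}|,|b\cdot\nu'|\}.$$
By (2.3), $|U_{a_0+b}|+|U_{a_0-b}|\ge2q$. Hence the set $I:=\{a\in B_{1/2}(a_0):|U_a|\ge q\}$ has measure at least $|B_{1/2}|/2$.

Let $\sigma_0:=\mathbb Ce(w_\zeta)$. By (2.6), the operator $X\mapsto\int_I(X\xi_a\cdot\xi_a)\,\xi_a\otimes\xi_a\,da$ on symmetric matrices has a uniformly bounded inverse. So there is a function $\rho$ on $I$ with
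$$\int_I\rho(a)\,\xi_a\otimes\xi_a\,da=\sigma_0,\qquad|\rho|\le C|\sigma_0|.$$
Set $f_a:=\chi_{U_a}/|U_a|$ and
$$\sigma(x):=\int_I\rho(a)f_a(x'-ax_d)\,\xi_a\otimes\xi_a\,da .$$
The mean of $\sigma$ on every horizontal section is $\sigma_0$. By (2.4),
$$\int_\Omega\sigma\cdot e(u)\,dx=\int_I\rho(a)\,\zeta\cdot\xi_a\,da=\sigma_0e_d\cdot\zeta=2W_0(\zeta).\tag{2.7}$$

For $n\in\mathbb Z^{d-1}\setminus\{0\}$, the $n$-th Fourier coefficient of $\sigma(\cdot,x_d)$ is
$$\hat\sigma_n(x_d)=\int_I\rho(a)\hat f_a(n)\,e^{-2\pi i(n\cdot a)x_d}\,\xi_a\otimes\xi_a\,da .$$
We apply Plancherel's identity in the component of $a$ along $n$, and the Cauchy–Schwarz inequality in the other components. This gives
$$\int_{\mathbb R}|\hat\sigma_n|^2\,dx_d\le\frac C{|n|}\int_I\rho(a)^2|\hat f_a(n)|^2\,da .$$
Now $\sum_{n\neq0}|\hat f_a(n)|^2=|U_a|^{-1}-1\le(1-q)/q$ and $|\sigma_0|^2\le CW_0(\zeta)/L$. Summing over $n$, we find $C_*=C_*(d,\mathbb C)\ge1$ such that
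$$\int_\Omega\mathbb C^{-1}\sigma\cdot\sigma\,dx=2W_0(\zeta)+\int_\Omega\mathbb C^{-1}(\sigma-\sigma_0)\cdot(\sigma-\sigma_0)\,dx\le2W_0(\zeta)\Big(1+\frac{C_*}{L}\,\frac{1-q}{q}\Big).$$
The Cauchy–Schwarz inequality in (2.7) gives the claim with $L_0:=16C_*$. ∎

From now on $L\ge L_0$ is fixed. For materials of type (B) we use two published results.

*Compactness* [CC, Theorem 1.1]. Let $U$ be bounded and open, and let $u_n\in GSBD^2(U)$ have bounded $\|e(u_n)\|_{L^2}+\mathcal H(J_{u_n})$. Along a subsequence, the set $G:=\{|u_n|\to\infty\}$ has finite perimeter, and there is $u\in GSBD^2(U)$, with $u=0$ on $G$, such that $u_n\to u$ a.e. in $U\setminus G$ and $e(u_n)\rightharpoonup e(u)$ in $L^2(U\setminus G)$.

*Piecewise Korn–Poincaré inequality* ([FS, Theorem 4.1], in the form stated in [ADF, Section 2]). Let $Q\subset\mathbb R^2$ be a square and let $\theta>0$ be small. For every $v\in GSBD^2(Q)$ there are a finite Caccioppoli partition $Q=R\cup A_1\cup\dots\cup A_J$ and infinitesimal rigid motions $r_j$ such that, with $m:=\mathcal H^1(J_v)+\mathcal H^1(\partial Q)$,
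$$\sum_j\mathcal H^1\big((\partial^*A_j\cap Q)\setminus J_v\big)\le\theta m,\qquad|R|\le\theta m^2,\qquad|A_j|\ge\theta^3|Q|,$$
$$\|v-r_j\|_{L^\infty(A_j)}\le C_\theta\|e(v)\|_{L^2(Q)}.$$

The next two lemmas are standard consequences, in the spirit of [FS, FPS]. We prove them in the form we need.

**Lemma 2.** *Let $v_n\in GSBD^2(Q)$ satisfy $\|e(v_n)\|_{L^2}\to0$ and $\sup_n\mathcal H^1(J_{v_n})<\infty$. Assume that $v_n$ converges a.e. to $v:Q\to\mathbb R^2\cup\{\infty\}$, and let $b\in\mathbb R^2$. Along a subsequence there are sets of finite perimeter $A^n$, converging in $L^1$ to $A:=\{v=b\}$, such that*
$$\mathcal H^1\big((\partial^*A^n\cap Q)\setminus J_{v_n}\big)\to0.$$

*Proof.* Fix $\theta$ and apply the inequality above to each $v_n$. There are at most $\theta^{-3}$ pieces $A_j^n$, and their perimeters are bounded. Along a subsequence their number is constant and $A^n_j\to A_j$ in $L^1$.

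Suppose that $|A_j\cap A|>0$. Then the affine maps $r_j^n$ converge to $b$ in measure on a set of positive measure, hence uniformly. Therefore $v_n\to b$ on $A_j$, that is, $A_j\subset A$.

Let $A^n$ be the union of the pieces $A^n_j$ with these indices. Its limit is contained in $A$ and misses at most an area $C\theta$ of $A$. Its boundary outside $J_{v_n}$ has length at most $C\theta$. A diagonal argument with $\theta\to0$ concludes the proof. ∎

**Lemma 3.** *Let $\kappa$ be of type (B). Let $u_\varepsilon\in\mathcal U(\zeta_\varepsilon)$, with $\zeta_\varepsilon\to\zeta$, $W(u_\varepsilon)\to W_\infty<\infty$ and $\limsup D_\varepsilon(J_{u_\varepsilon})\le D_\infty<\infty$. Then the limit $u\in\mathcal U(\zeta)$ given by the compactness theorem satisfies*
$$W(u)\le W_\infty,\qquad\int_{J_u}\psi(\nu)\,d\mathcal H^1\le D_\infty .$$

*Proof.* We apply the compactness theorem on a rectangle containing several periods and parts of both grips. The first inequality follows from the weak convergence of the strains.

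Along a subsequence, let $\mu$ and $\mu'$ be the weak* limits of the measures $\kappa(x/\varepsilon)\mathcal H^1|_{J_{u_\varepsilon}}$ and $|e(u_\varepsilon)|^2dx$. At $\mathcal H^1$-a.e. $x\in J_u$ the following hold:

- $\mu'(\{x\})=0$;
- $\mu$ has a finite density $g(x)$ with respect to $\mathcal H^1|_{J_u}$;
- either $G$ has density zero at $x$, or $x\in\partial^*G$ and the normals of $G$ and $J_u$ agree up to the sign.

Let $Q$ be a unit square centered at $0$, with two sides parallel to $\nu(x)$. By a diagonal argument we choose $r_n\to0$ and $\varepsilon_n$, with $\varepsilon_n/r_n\to0$, so that $v_n(y):=u_{\varepsilon_n}(x+r_ny)$ satisfies
$$\|e(v_n)\|_{L^2(Q)}\to0,\qquad\limsup_n\int_{J_{v_n}\cap Q}\kappa\Big(\frac{x+r_ny}{\varepsilon_n}\Big)d\mathcal H^1\le g(x).$$
We may also assume that $v_n$ converges a.e. to a constant $b\in\mathbb R^2$ on one half of $Q$, and to a different constant or to $\infty$ on the other half.

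Lemma 2 gives sets that converge to the first half and whose boundaries lie in $J_{v_n}$ up to a vanishing length. The $\Gamma$-liminf inequality for the weighted perimeters yields $g(x)\ge\psi(\nu(x))$. We conclude by integrating over $J_u$. ∎

In what follows $(u_\varepsilon,\Gamma_\varepsilon)$ are $\eta_\varepsilon$-evolutions, with $\varepsilon\to0$ and $\eta_\varepsilon\to0$. Their energy and work are denoted by $E_\varepsilon$ and $P_\varepsilon$. We first show that the opening produces one optimal cut and nothing else.

**Theorem 1.** *For materials of type (A), (B) or (H),*
$$W(u_\varepsilon(1))\to0,\qquad D_\varepsilon(\Gamma_\varepsilon(1))\to\varphi,\qquad P_\varepsilon(1)\to\varphi .$$

*Proof.* *By Lemma 1, a partial crack costs more than it releases. So the layer stays sound until its energy reaches $\varphi$, and then it breaks at once.*

Write $\eta:=\eta_\varepsilon$, $W_\varepsilon(t):=W(u_\varepsilon(t))$ and $m_\varepsilon(t):=D_\varepsilon(\Gamma_\varepsilon(t))$. Enlarging $\eta$, we may assume that $\eta>0$. On $[0,1]$ we have $W(\dot w)=3$, so
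$$|\dot P_\varepsilon(t)|\le2\sqrt{3W_\varepsilon(t)}.\tag{2.8}$$
By (2.2) and (E3), it follows that
$$W_\varepsilon(t)+m_\varepsilon(t)\le P_\varepsilon(t)+\eta\le3t^2+5\sqrt\eta\qquad\text{on }[0,1].\tag{2.9}$$
Define $t_\varepsilon<1$ by $3t_\varepsilon^2=\varphi+\eta^{1/4}$.

**Step 1.** We claim that $m:=m_\varepsilon(t_\varepsilon)>1/2$ for small $\varepsilon$. Otherwise, Lemma 1 with $a_0=0$ and $q=1-m\ge1/2$ gives
$$W_\varepsilon(t_\varepsilon)\ge3t_\varepsilon^2\Big(1-\frac m8\Big)\ge3t_\varepsilon^2-\frac38m .$$
Then (2.9) gives $m\le8\sqrt\eta$. Hence $W_\varepsilon(t_\varepsilon)\ge\varphi+\eta^{1/4}-3\sqrt\eta$, which contradicts (2.2).

**Step 2.** Take any subsequence along which $W_\varepsilon(t_\varepsilon)\to W_\infty$ and $m_\varepsilon(t_\varepsilon)\to(1-q)\varphi$. By (2.9) and Step 1, we have $0\le q<1$ and $W_\infty\le q\varphi$.

Suppose that $q>0$. In cases (A) and (H) we apply Lemma 1 to $u_\varepsilon(t_\varepsilon)$ and pass to the limit. In case (B) we apply it to the limit field of Lemma 3. Since $W_0(\zeta(t_\varepsilon))\to\varphi$, in every case
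$$W_\infty\ge\frac{16q}{1+15q}\,\varphi>q\varphi,$$
a contradiction. Therefore $W_\varepsilon(t_\varepsilon)\to0$ and $m_\varepsilon(t_\varepsilon)\to\varphi$.

**Step 3.** For $t\in[t_\varepsilon,1]$, the field $(t/t_\varepsilon)u_\varepsilon(t_\varepsilon)$ is admissible at time $t$ and jumps only on $\Gamma_\varepsilon(t)$. By (E2), $W_\varepsilon(t)\to0$ uniformly on $[t_\varepsilon,1]$. Then (2.8) and (2.9) give $P_\varepsilon(1)\le\varphi+o(1)$. On the other hand,
$$P_\varepsilon(1)+\eta\ge m_\varepsilon(1)\ge m_\varepsilon(t_\varepsilon)\to\varphi .$$
This proves the three claims. ∎

Next we locate the crack $K_\varepsilon:=\Gamma_\varepsilon(1)$. For a crack $K$ and $\tau>0$, let
$$K^\tau:=\{x\in K:|\nu_1(x)|<\tau\}$$
be the part of $K$ that is almost parallel to the direction of sliding.

**Theorem 2.** *Let $\kappa$ be of type (A) or (B). For every $\theta>0$ there is $\tau=\tau(\kappa,\theta)>0$ such that*
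$$\limsup_{\varepsilon\to0}\mathcal H(K_\varepsilon^\tau)\le\theta .$$

*Proof.* **Type (A).** By (2.3), (2.5) and Theorem 1, we have $\int_{K_\varepsilon}|\nu_d|\,d\mathcal H\ge1-o(1)$. The function $\kappa(x/\varepsilon)-\varphi|\nu_d|$ vanishes a.e. on $K_\varepsilon\cap\varepsilon\Sigma$, and it is at least $\Lambda-\varphi$ on the rest of $K_\varepsilon$. Therefore
$$(\Lambda-\varphi)\,\mathcal H(K_\varepsilon\setminus\varepsilon\Sigma)\le D_\varepsilon(K_\varepsilon)-\varphi\int_{K_\varepsilon}|\nu_d|\,d\mathcal H\le o(1).$$
On $\varepsilon\Sigma$ we have $|\nu_1|=\alpha/\varphi$, so we can take $\tau:=\alpha/\varphi$.

**Type (B).** *The crack is essentially one curve, and almost all of its arcs of length $\varepsilon$ are close to geodesics.* It suffices to prove the estimate along a subsequence of any given sequence.

**Step 1.** We find a Jordan curve $\gamma_\varepsilon$, winding once around the cylinder $\mathbb T\times\mathbb R$, such that
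$$\mathcal H^1(\gamma_\varepsilon\setminus K_\varepsilon)\to0.\tag{2.10}$$

Regard $u_\varepsilon(1)$ as a periodic function on the square $(-1,L+1)^2$. By the compactness theorem, a subsequence converges a.e. in $\mathbb R^2\cup\{\infty\}$. By Theorem 1 we can apply Lemma 2 with $b=0$. The resulting sets $A^\varepsilon$ converge to a periodic set, which contains the lower grip and misses the upper one.

By Fubini's theorem there are two vertical lines, at distance one from each other, on which the traces of $\chi_{A^\varepsilon}$ differ by $o(1)$ in $L^1$. There are also a height in $(-1,0)$ and a height in $(L,L+1)$ at which the traces are $o(1)$-close to $1$ and to $0$, respectively. We cut along these four lines and glue the vertical sides. This gives a subset of the cylinder that contains its lower end and misses its upper end. The boundary of this set lies in $K_\varepsilon$ up to a length $o(1)$.

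Now map the relevant part of the cylinder onto an annulus, and fill the inner disc. The boundary of a planar set of finite perimeter is a union of rectifiable Jordan curves [ACMM, Corollary 1], and one of them surrounds the disc. This curve is $\gamma_\varepsilon$.

By (2.1) the cost of $\gamma_\varepsilon$ is at least $\varphi$. Hence (2.10) and Theorem 1 give
$$\int_{\gamma_\varepsilon}\kappa(x/\varepsilon)\,d\mathcal H^1\to\varphi,\qquad\mathcal H^1(K_\varepsilon\setminus\gamma_\varepsilon)\to0.\tag{2.11}$$

**Step 2.** Consider a curve $\gamma:[0,1]\to\mathbb R^2$ with $|\dot\gamma|=1$. Its *excess* is its cost minus the distance between its endpoints in the metric $\kappa|dy|$. We claim that there is $\tau>0$ such that every such curve with excess at most $\tau$ satisfies
$$|\{|\dot\gamma_2|<\tau\}|\le\theta/2 .$$

Otherwise there are curves $\gamma^n$ violating the claim with $\tau=1/n$. After integer translations, a subsequence converges uniformly to a curve $\gamma$ with $|\dot\gamma|\le1$. Since the excess vanishes in the limit,
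$$\int_0^1\kappa(\gamma)\,dt=\operatorname{dist}_\kappa(\gamma(0),\gamma(1))\le\int_0^1\kappa(\gamma)|\dot\gamma|\,dt .$$
Thus $|\dot\gamma|=1$ a.e., and $\gamma$ is a geodesic. Weak convergence together with convergence of the norms gives $\dot\gamma^n\to\dot\gamma$ in $L^2$. So $\dot\gamma_2$ vanishes on a set of positive measure.

The curve $\gamma$ solves $\frac d{dt}(\kappa(\gamma)\dot\gamma)=\nabla\kappa(\gamma)$, so it is analytic. Hence it is a horizontal segment, and $\partial_2\kappa=0$ on it. By analyticity, $\partial_2\kappa$ vanishes on the whole line. This is excluded in (B).

**Step 3.** Lift $\gamma_\varepsilon$ to the plane and dilate it by $1/\varepsilon$. Split the result into arcs of length one and a shorter remainder. Since $\varphi<2$, for small $\varepsilon$ there are at most $2/\varepsilon$ arcs.

Replacing every arc by a minimizing geodesic, we see from (2.1) and (2.11) that the excesses add up to $o(1/\varepsilon)$. Thus only $o(1/\varepsilon)$ arcs have excess larger than $\tau$. Since $|\nu_1|=|\dot\gamma_2|$, Step 2 and (2.11) give $\mathcal H^1(K_\varepsilon^\tau)\le\theta+o(1)$. ∎

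We now turn to the sliding. The following estimate does not involve the toughness or any minimality. It is the only place where the contact condition is used to obtain a lower bound.

**Theorem 3.** *Given $\theta\in(0,1)$ and $\tau>0$, there is $S_0=S_0(\theta,\tau,L,\mathbb C,d)$ such that the following holds for $S\ge S_0$. Let $K\subset\Gamma$ be cracks. Let $u^0\in\mathcal U(he_d)$ satisfy $J_{u^0}\subset K$. Let $u^{1},u^{-1}$ satisfy*
$$u^{j}\in\mathcal A(he_d+jSe_1),\qquad J_{u^j}\subset\Gamma,\qquad W(u^j)\le3\qquad(j=\pm1).$$
*Then*
$$\mathcal H(\Gamma)\ge2-12\theta-4\mathcal H(K^\tau)-C\sqrt{W(u^0)},$$
*where $C$ depends only on $d$, $L$ and $\mathbb C$.*

*Proof.* *If many fibers through a point of $K$ meet no other point of $\Gamma$, they determine the whole jump at that point. The contact condition then forces the point to lie in $K^\tau$.*

We may assume that $\mathcal H(\Gamma)\le2$. We set $[u^j]:=0$ on $\Gamma\setminus J_{u^j}$ and $\zeta^j:=he_d+jSe_1$. We give the fibers $\ell(s,a)$, with $(s,a)\in\mathbb T\times B_\theta$, the uniform probability measure. By (2.5), the fibers missing $K$ have probability at most $C\sqrt{W(u^0)}$.

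Call a fiber *strained* if the integral in (2.4) exceeds $M$ in modulus for $u^1$ or for $u^{-1}$. By Chebyshev's inequality we can choose $M$, independently of $S$, so that the strained fibers have probability at most $\theta$.

Call a fiber *clear* if it is not strained, it satisfies (2.4) for $u^{\pm1}$, and it meets $\Gamma$ at exactly one point, which belongs to $K$. For $x\in K$, let $I_x\subset B_\theta$ be the set of slopes of the clear fibers through $x$.

**Step 1.** Let $x\in K$ be a point where $|I_x|\ge\theta|B_\theta|$ and where the contact condition holds for $u^{\pm1}$. Orient $\nu(x)$ so that $\nu\cdot\xi_a>0$ on at least half of $I_x$. The contact condition does not depend on this choice. On that half, (2.4) gives
$$\big|([u^j](x)-\zeta^j)\cdot\xi_a\big|\le M,\qquad j=\pm1 .$$
The expression inside the modulus is affine in $a$. By (2.6), $|[u^j](x)-\zeta^j|\le C_\theta M$. Consequently
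$$0\le[u^j](x)\cdot\nu\le h+jS\nu_1+C_\theta M,\qquad j=\pm1 .$$
If $S>(h+C_\theta M)/\tau$, this shows that $x\in K^\tau$.

**Step 2.** By the area formula and Step 1, the probability of the clear fibers is
$$\int_K\frac1{|B_\theta|}\int_{I_x}|\nu\cdot\xi_a|\,da\,d\mathcal H\le2\theta\mathcal H(K)+2\mathcal H(K^\tau)\le4\theta+2\mathcal H(K^\tau).$$
Almost every fiber that meets $K$, and is neither strained nor clear, meets $\Gamma$ at least twice. Averaging (2.3) over $a\in B_\theta$, we obtain
$$(1+\theta)\mathcal H(\Gamma)\ge2\Big(1-5\theta-2\mathcal H(K^\tau)-C\sqrt{W(u^0)}\Big).$$
The claim follows. ∎

For comparison, we solve the problem for the homogeneous materials.

**Theorem 4.** *For a material of type (H), $0$-evolutions exist. For every $S$, each of them satisfies $E(t)=\varphi$ and $W(u(t))=0$ on $[1,3]$.*

*Proof.* Take $u(t)=w(t)$ and $\Gamma(t)=\emptyset$ as long as $3t^2\le\varphi$. Afterwards, let $\Gamma(t)$ be a fixed horizontal section, with $u(t)=0$ below it and $u(t)=\zeta(t)$ above it. Only (E2) in the first phase needs a proof. A competitor whose crack costs at least $\varphi$ cannot lower the energy. If its crack costs $(1-q)\varphi$ with $q>0$, Lemma 1 shows that its total energy is at least
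$$3t^2q+(1-q)\varphi\ge3t^2 .$$

Now consider any $0$-evolution. Theorem 1, applied to a constant sequence, shows that $u:=u(1)$ has zero strain and that $\int_{\Gamma(1)}\psi\,d\mathcal H=P(1)=\varphi$. By (2.4), for every $a$ almost all fibers meet $J_u$. Hence, with $z=\varphi\xi_{a_0}$,
$$\varphi\le\int_{J_u}|z\cdot\nu|\,d\mathcal H\le\int_{J_u}\psi(\nu)\,d\mathcal H\le\varphi .$$
Thus $\nu=\pm e_d$ a.e. on $J_u$, and $\mathcal H(J_u)=1$.

By (2.3), almost every fiber meets $J_u$ exactly once. So $u(x)\cdot\xi_a\in\{0,h\}$ for a.e. $(x,a)$. This expression is affine in $a$, and therefore $u=he_d\chi_A$ for some set $A$. By slicing, $A$ has locally finite perimeter. Its boundary has vertical normal and area one, so it is a horizontal section.

This section is contained in $\Gamma(t)$ for $t\ge1$. Then (E2) gives $W(u(t))=0$. No further work is done, and (E1) and (E3) give $E(t)=\varphi$. ∎

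**Remark.** Type (B) is not special. For example, it contains the laminate $\kappa=1+\delta(1+\sin2\pi(y_1+y_2))$ for small $\delta>0$.

More generally, let $k$ be any nonconstant analytic $\mathbb Z^2$-periodic function. Only finitely many primitive vectors $p\in\mathbb Z^2$ admit a line of direction $p$ on which $p^\perp\cdot\nabla k=0$. Otherwise these lines become dense in the torus while their directions converge to some unit vector $a$. It follows that $k=k_0(a\cdot y)$. One of the lines is neither parallel nor orthogonal to $a$, and this gives $k_0'\equiv0$, a contradiction.

For any other primitive $p$, choose the first axis along $p$ and rescale the period $|p|$ to one. Then $\kappa=1+\delta(k-\min k)$ is of type (B) for small $\delta>0$.

## 3. Conclusions

Irreversibility allows us to combine the estimates for the opening and for the sliding.

**Main Theorem.** *Let $\kappa$ be of type (A), in any dimension, or of type (B). Let $L\ge L_0$ and $\theta\in(0,1)$. There is $S_0$ such that, for $S\ge S_0$, every family of $\eta_\varepsilon$-evolutions with $\eta_\varepsilon\to0$ satisfies $E_\varepsilon(1)\to\varphi$ and*
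$$\liminf_{\varepsilon\to0}E_\varepsilon(3)\ge\liminf_{\varepsilon\to0}\mathcal H(\Gamma_\varepsilon(3))\ge2-\theta,\qquad\liminf_{\varepsilon\to0}\big(P_\varepsilon(3)-P_\varepsilon(1)\big)\ge2-\varphi-\theta .$$
*On the other hand, every quasistatic evolution of the homogenized material has $E(3)=E(1)=\varphi<2$, and no work is done on it after time $1$.*

*Proof.* Let $\tau$ be given by Theorem 2 for $\theta/16$. Let $S_0$ be given by Theorem 3 for $\theta/16$ and $\tau$. We apply Theorem 3 with
$$K=\Gamma_\varepsilon(1),\quad\Gamma=\Gamma_\varepsilon(3),\quad u^0=u_\varepsilon(1),\quad u^1=u_\varepsilon(2),\quad u^{-1}=u_\varepsilon(3).$$
The inclusions hold by (E1), and the energy bounds hold by (2.2). By Theorems 1 and 2, the lower limit of $\mathcal H(\Gamma_\varepsilon(3))$ is at least $2-\theta$. The estimates on the energy and on the work follow from $\kappa\ge1$, (E3) and Theorem 1. The last assertion is Theorem 4. ∎

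Taking $\theta<2-\varphi$, we see that the theorem of [GP] does not extend to linearized elasticity with non-interpenetration. Since $\max\kappa$ can be arbitrarily close to $1$, the dissipated energy can be almost twice the toughness of the toughest constituent. By the Remark, in the plane this happens for every nonconstant analytic periodic pattern, in all but finitely many rational orientations, once its amplitude is small enough.

No choice of static surface energy removes the discrepancy. In case (B), Lemma 3 and the proof of Theorem 4 show that the limit displacement at time $1$ jumps across a whole horizontal line. Any model in which this line is a frictionless crack predicts zero stress afterwards, while the composite absorbs a positive amount of work.

The contact condition is the sole cause. If it is dropped, Theorem 1 and (2.10) hold with the same proofs. Then the curve $\gamma_\varepsilon$ accommodates every later load at a vanishing cost, and $E_\varepsilon(3)\to\varphi$.

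The result concerns linearized kinematics, in which displacements are infinitesimal compared with the asperities. It says nothing about finite openings larger than the microstructure. We have also not proved that the factor $2$ is optimal, nor identified the effective evolution. An effective model will have to record, at each point of the crack, the directions in which the faces are free to move.
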